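\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\embdim}{embdim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\projdim}{projdim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\del}{\partial}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}

\theoremstyle{plain}
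\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Stabilization of ideals of minors and its failure in codepth four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{minors, periodicity, minimal free resolutions, fiber products, connected sums, Golod homomorphisms, codepth}
\subjclass[2020]{13D02; 13H10; 13D07}

\begin{document}

\begin{abstract}
Chau, DeBellevue, Dey, Javadekar, and Krishnamoorthy proved that the ideals of minors in infinite minimal free resolutions stabilize to powers of the maximal ideal over fiber products, and over artinian stretched Gorenstein rings of residue characteristic not $2$, in embedding dimension at least $3$. We extend this to Gorenstein connected sums in every characteristic, and replace their linear bound for fiber products by a logarithmic one. We also prove stabilization over a large class of Golod quotients of complete intersections. Finally, we settle the underlying question of Dao and Eisenbud. Ideals of minors are eventually $2$-periodic over every local ring of codepth at most $3$. In contrast, there is a module over an artinian ring of embedding dimension $4$ for which no sum of a fixed number of consecutive ideals of entries is eventually constant.
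\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m,\sk)$ be a noetherian local ring and $M$ a finitely generated $R$-module. When the minimal free resolution of $M$ is infinite, its matrices can rarely be written down, and one studies coarser invariants instead. Among the most basic is the ideal $I^R_{n,r}(M)$ generated by the $r\times r$ minors of the $n$th differential.

Over a hypersurface the resolution itself is eventually $2$-periodic \cite{Ei80}. Brown, Dao, and Sridhar \cite{BDS} showed that the ideals of minors are eventually $2$-periodic over complete intersections and Golod rings, and hence whenever the \emph{codepth} $\embdim R-\depth R$ is at most $2$. Examples of Gasharov and Peeva \cite{GP90} show that periodicity can fail in codepth $4$. These examples do satisfy a weaker property, proposed by Dao and Eisenbud.

\begin{question}[{\cite[Question 1.1]{BDS}}]\label{q:DE}
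For given $R$, $M$, and $r$, is there an integer $N$ such that $I^R_{n+1,r}(M)+\dots+I^R_{n+N,r}(M)$ is independent of $n$ for $n\gg0$? Can $N$ be bounded in terms of $R$ alone?
\end{question}

Chau, DeBellevue, Dey, Javadekar, and Krishnamoorthy \cite[Theorem A]{CDDJK} gave a strong positive answer for two classes of rings of embedding dimension at least $3$: fiber products, and artinian stretched Gorenstein rings with $\operatorname{char}\sk\ne2$. Over these rings every module of infinite projective dimension has \emph{extremal behavior}, meaning that $I^R_{n,r}(M)=\m^r$ for each $r$ and all $n\gg0$. Our first result generalizes both cases.

\begin{introtheorem}\label{thm:A}
Suppose that $\embdim R\ge3$ and that $\m=\p+\q$ for ideals $\p,\q\subsetneq\m$ with $\p\q=0$. Let $M$ be an $R$-module of infinite projective dimension.
\begin{enumerate}[\rm(1)]
\item If $\p\cap\q=0$, then $I^R_{n,r}(M)=\m^r$ for all $n\ge 2\lceil\log_b r\rceil+6$, where $b=\mu(\p)\mu(\q)$.
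\item If $R$ is Gorenstein, then there is an integer $n_0$ such that $I^R_{n,r}(M)=\m^r$ for all $r\geq 1$ and $n\ge 2\lceil\log_2 r\rceil+n_0$.
\end{enumerate}
\end{introtheorem}

The rings in (1) are the fiber products, for which \cite{CDDJK} obtains the range $n\ge 2r/b+8$. The logarithmic order is optimal (Remark~\ref{rem:log}). Part (2) covers connected sums of artinian Gorenstein rings, and in particular stretched Gorenstein rings of any characteristic (Corollary~\ref{cor:stretched}). For these rings, extremal behavior also lifts along deformations without the super-regularity assumed in \cite[Section 5]{CDDJK}; see Proposition~\ref{prop:deform}.

Our second result needs no decomposition of $\m$. We write $P^R_M(t)$ for the Poincar\'e series of $M$.

\begin{introtheorem}\label{thm:B}
Let $Q\to R$ be a surjective Golod homomorphism from a complete intersection, and suppose that $P^R_{\sk}(t)$ has no pole at $t=1$. For every $R$-module $M$ of infinite projective dimension there are an ideal $J$ and an integer $n_0$ such that
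\[I^R_{n,r}(M)=J^r\qquad\text{for all $r\ge1$ and $n\ge 5\log_2r+n_0$.}\]
Moreover, $J$ contains $I^Q_{p,1}(R)R$ for every $p\ge2$.
\end{introtheorem}

For regular $Q$ this refines \cite[Theorem 1.3(2)]{BDS}. It also yields extremal behavior over generic graded artinian Gorenstein algebras of even socle degree (Corollary~\ref{cor:compressed}). Theorem~\ref{thm:B} is the main ingredient in the next result, which answers \cite[Question 1.5]{BDS}.

\begin{introtheorem}\label{thm:C}
If $R$ has codepth at most $3$, then for every $R$-module $M$ and every $r\ge1$ we have $I^R_{n,r}(M)=I^R_{n+2,r}(M)$ for $n\gg0$.
\end{introtheorem}

Thus Question~\ref{q:DE} has a positive answer, with $N=2$, in codepth at most $3$. In codepth $4$ the answer is negative.

\begin{introtheorem}\label{thm:D}
Let $\sk$ be any field and
\[R=\sk[x_1,x_2,y_1,y_2]/(x_1^4,\ x_1^2x_2,\ x_2^2,\ y_1^2,\ y_1y_2,\ y_2^2).\]
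There are a finitely generated $R$-module $M$ and an integer $m$ such that, for all $n\ge1$,
\[I^R_{n,1}(M)=\begin{cases}(x_1,x_2,y_1,y_2)&\text{if $|n+m-2^j|\le1$ for some $j\ge1$,}\\ (x_1^2,x_2,y_1,y_2)&\text{otherwise.}\end{cases}\]
Hence, for every $N$, the sum of $N$ consecutive ideals $I^R_{n,1}(M)$ takes both values infinitely often.
\end{introtheorem}

There are also counterexamples for every $r$, and over artinian Gorenstein rings (Corollary~\ref{cor:more}).

Section~\ref{sec:rank} contains two lemmas on matrices. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:sums} and~\ref{sec:golod}. Section~\ref{sec:deform} treats deformations and proves Theorem~\ref{thm:C}. The counterexamples are constructed in Section~\ref{sec:counter}, which does not depend on the earlier results.

\section{Computing Ideals of Minors from Ranks}\label{sec:rank}

Local rings are noetherian, and modules over them are finitely generated. We write $\ell$ for length and $\mu$ for the minimal number of generators. Unless stated otherwise, $(F,\del)$ is the minimal free resolution of $M$ over $R$, with $\beta_n=\rank F_n$ and $\Omega_n=\im\del_n$ for $n\ge1$.

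For a map $\Phi$ of free modules, $I_r(\Phi)$ is its ideal of $r\times r$ minors. Here $I_0(\Phi)=R$, and $I_r(\Phi)=0$ if $r$ exceeds the size of the matrix. This ideal depends only on $\im\Phi$ as a submodule of the target, and $I_r(\Psi\Phi)\subseteq I_r(\Phi)$ for any $\Psi$. Equalities between ideals of minors may be checked after a flat local extension, such as completion.

\begin{definition}
Suppose that the entries of $\Phi$ lie in an ideal $\fa$. For $\lambda\in\Hom_R(\fa,\sk)$, let $\lambda(\Phi)$ be the matrix over $\sk$ obtained by applying $\lambda$ to each entry. Set
\[\rho(\Phi,\fa)=\inf\{\rank\lambda(\Phi)\mid 0\ne\lambda\in\Hom_R(\fa,\sk)\}.\]
\end{definition}

\begin{lemma}\label{lem:rank}
Let $\Phi\colon E\to G$ be a map of free modules, and let $E'\subseteq E$ be a free summand with $\Phi(E')\subseteq\fa G$. If $\rho(\Phi|_{E'},\fa)>(r-1)\mu(\fa)$, then
\[\fa I_{i-1}(\Phi)\subseteq I_i(\Phi)\qquad\text{for }1\le i\le r.\]
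If moreover $E'=E$, then $I_r(\Phi)=\fa^r$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a minor of size $i-1$, with row set $H$ and column set $K$. Let $E''$ consist of those $v\in E'$ for which the coordinates of $\Phi v$ indexed by $H$ lie in $\m\fa$. The subspace $E''/\m E'$ of $E'/\m E'$ has codimension at most $(i-1)\mu(\fa)$. So for $\lambda\ne0$ the map $\lambda(\Phi|_{E'})$ does not vanish on it. By Nakayama's lemma, the coordinates $(\Phi v)_h$ with $v\in E''$ and $h\notin H$ generate $\fa$.

For such $v$ and $h$, form the determinant with rows $H\cup\{h\}$, using the columns in $K$ and the column $\Phi v$. It lies in $I_i(\Phi)$. Expanding along the last column shows that it is congruent to $\pm(\Phi v)_h\Delta$ modulo $\m\fa I_{i-1}(\Phi)$. Thus $\fa I_{i-1}(\Phi)\subseteq I_i(\Phi)+\m\fa I_{i-1}(\Phi)$, and Nakayama's lemma gives the first assertion. The second follows by induction on $i$.
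\end{proof}

For a module $Z$ of finite length, put $\ell(\Phi;Z)=\ell(\im(\Phi\otimes Z))$.

\begin{lemma}\label{lem:length}
Let $\Phi,\Psi,\Psi'$ be maps of free modules such that $\Psi'\Phi\Psi$ is defined.
\begin{enumerate}[\rm(1)]
\item $\ell(\Psi'\Phi\Psi;Z)\le\ell(\Phi;Z)$.
\item $\ell(\Phi\Psi;Z)\ge\ell(\Phi;Z)-\mu(\coker\Psi)\,\ell(Z)$.
\item If $\Phi$ is block triangular with diagonal blocks $\Phi_i$, then $\ell(\Phi;Z)\ge\sum_i\ell(\Phi_i;Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For (2), the module $\im(\Phi\otimes Z)/\im(\Phi\Psi\otimes Z)$ is a quotient of $(\coker\Psi)\otimes Z$. For (3) it suffices to treat $\Phi=\left[\begin{smallmatrix}\Phi_1&*\\0&\Phi_2\end{smallmatrix}\right]$. The image of $\Phi\otimes Z$ then contains $\im(\Phi_1\otimes Z)\oplus0$ and projects onto $\im(\Phi_2\otimes Z)$.
\end{proof}

\section{Ideals of Minors over Fiber Products and Connected Sums}\label{sec:sums}

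In this section $R$, $\p$, $\q$, and $M$ are as in Theorem~\ref{thm:A}. Let $e_1$ and $e_2$ be the dimensions of the images of $\p$ and $\q$ in $\m/\m^2$. Both are positive and $e_1+e_2\ge3$, so we may assume that $e_1\ge2$. Put $b=e_1e_2$; this equals $\mu(\p)\mu(\q)$ when $\p\cap\q=0$.

Let $u_n$ and $v_n$ be the dimensions of the images of $(0:_{\Omega_n}\p)$ and $(0:_{\Omega_n}\q)$, respectively, in $\Omega_n/\m\Omega_n$. The idea of following such generators along the resolution comes from \cite[Section 4]{CDDJK}. Since $\m\Omega_{n+1}\subseteq\m^2F_n$, elements of $\Omega_{n+1}$ that are linearly independent modulo $\m^2F_n$ are also independent modulo $\m\Omega_{n+1}$.

\begin{lemma}\label{lem:koszul}
Let $x_1,x_2\in\p$ be linearly independent modulo $\m^2$. If $z_1,z_2\in\Omega_n$ satisfy $x_2z_1=x_1z_2$ and $z_1\notin\m\Omega_n$, then $v_{n+1}\ge1$.
\end{lemma}

\begin{proof}
Lift $z_i$ to $w_i\in F_n$. Then $x_2w_1-x_1w_2$ lies in $\Omega_{n+1}$ and is killed by $\q$. It is not in $\m^2F_n$, because $w_1\notin\m F_n$.
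\end{proof}

\begin{lemma}\label{lem:propagate}
We have $v_{n+1}\ge e_1u_n$ and $u_{n+1}\ge e_2v_n$. If $u_m\ge1$, then for $j\ge0$ and $n\ge m+3+2j$,
\[\rho(\del_n,\m)\ge b^j\qquad\text{and}\qquad I^R_{n,r}(M)=\m^r\ \text{ for all }r\le b^j.\]
\end{lemma}

\begin{proof}
Choose part of a basis $\omega_1,\dots,\omega_{u_n}$ of $F_n$ whose images in $\Omega_n$ are killed by $\p$, so that $\p\omega_h\subseteq\Omega_{n+1}$. Take $x_1,\dots,x_{e_1}\in\p$ independent modulo $\m^2$. The elements $x_i\omega_h$ are independent modulo $\m^2F_n$ and are killed by $\q$. Hence $v_{n+1}\ge e_1u_n$, and symmetrically $u_{n+1}\ge e_2v_n$.

The inclusions $\p\omega_h\subseteq\Omega_{n+1}$ also give $\p^r\subseteq I_r(\del_{n+1})$ for $r\le u_n$, and $\rank\lambda(\del_{n+1})\ge u_n$ whenever $\lambda(\p)\ne0$. The same holds for $\q$ and $v_n$, and $\m^r=\p^r+\q^r$. It therefore suffices to show that $u_n,v_n\ge b^j$ for $n\ge m+2+2j$.

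Suppose that $u_m\ge1$. Then $v_{m+1}\ge1$, and Lemma~\ref{lem:koszul} applied to $z_i=x_i\omega_1\in\Omega_{m+1}$ gives $v_{m+2}\ge1$. The two inequalities now show that $u_n,v_n\ge1$ for all $n\ge m+2$. They also give $u_{n+2}\ge bu_n$ and $v_{n+2}\ge bv_n$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $\fs=\p\cap\q$, so that $\m\fs=0$. For $n\ge1$, write $z\in\Omega_{n+1}$ as $z'+z''$ with $z'\in\p F_n$ and $z''\in\q F_n$, and define
\[\delta\colon\Omega_{n+1}\to\fs F_{n-1},\qquad \delta(z)=\del z'=-\del z''.\]
This is a well-defined homomorphism, since $z'$ is determined modulo $\fs F_n$, which $\del$ kills. It vanishes on $\m\Omega_{n+1}$. Each element of $\ker\delta$ is the sum of an element of $\Omega_{n+1}$ killed by $\q$ and one killed by $\p$.

(1) If $\fs=0$, then $\delta=0$, so $u_2+v_2\ge1$; this is the splitting of Dress and Kr\"amer \cite{DK75}. Hence $u_m\ge1$ for some $m\le3$, and Lemma~\ref{lem:propagate} applies.

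(2) We may assume that $\fs\ne0$. Then $R$ is artinian and $\fs=\soc R\cong\sk$. By Lemma~\ref{lem:propagate}, it is enough to rule out that $u_n=v_n=0$ for all $n$. In that case $\ker\delta=\m\Omega_{n+1}$, so $\beta_{n+1}\le\beta_{n-1}$ for all $n\ge1$. Fix $n$ for which equality holds. Then $\delta$ is surjective, so
\begin{equation}\label{eq:socle}
\fs F_{n-1}\subseteq\del(\q F_n).
\end{equation}

Since $u_n=0$, we have $\p\Omega_n\ne0$. As $\p$ is nilpotent, there is $y=\del w\in\Omega_n$ with $\p y\ne0$ and $\p^2y=0$. Thus $\p y\subseteq\fs F_{n-1}$. Choose $x_1\in\p$ with $x_1y\ne0$. The ideal $\p\cap\m^2\subseteq\p^2+\fs$ kills $y$, so $x_1\notin\m^2$. Choose $x_2\in\p$ such that $x_1,x_2$ are independent modulo $\m^2$.

By \eqref{eq:socle} there are $w_i\in\q F_n$ with $\del w_i=-x_iy$. The elements $z_i=x_iw+w_i$ lie in $\Omega_{n+1}$ and satisfy $x_2z_1=x_1x_2w=x_1z_2$. Moreover $\delta(z_1)=x_1y\ne0$, so $z_1\notin\m\Omega_{n+1}$. Lemma~\ref{lem:koszul} gives $v_{n+2}\ge1$, a contradiction.
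\end{proof}

\begin{remark}\label{rem:log}
If $\m^r\ne0$, then $I^R_{n,r}(M)=\m^r$ forces $\beta_n\ge r$. Betti numbers grow at most exponentially \cite[Section 4.1]{Av98}. So when $\dim R>0$, no bound of smaller order than $\log r$ is possible.
\end{remark}

In a connected sum of two artinian Gorenstein rings of length at least $3$, the images of the two maximal ideals serve as $\p$ and $\q$. The decomposition in the next proof is known (see \cite{ACLY}); we include it to show that the characteristic plays no role.

\begin{corollary}\label{cor:stretched}
Let $R$ be artinian Gorenstein with $\embdim R\ge3$ and $(0:\m^2)\not\subseteq\m^2$. Then $R$ satisfies the hypotheses of Theorem~\ref{thm:A}(2). The last condition holds whenever $R$ is stretched, that is, whenever $\m^2$ is principal.
\end{corollary}

\begin{proof}
Put $\fa=(0:\m^2)$. Then $\fa\m\subseteq\soc R\cong\sk$. Also $(0:\fa)=\m^2$, so $\fa^2\ne0$. Hence there are one or two elements $w_i\in\fa$ for which the matrix $(w_iw_j)$ is invertible over $\sk$. Let $\q$ be the ideal they generate, and let $\p=(0:\q)$. For each $x\in\m$ there is $w\in\q$ with $xw_i=ww_i$ for all $i$, so $\m=\p+\q$. We have $\q\ne\m$ because $\embdim R\ge3$, and $\p\ne\m$ because $\q^2\ne0$.

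If $\m^2$ is principal, then so are all higher powers of $\m$, and $\m^2$ is uniserial. Therefore $\ell(\fa\cap\m^2)\le2$, whereas $\ell(\fa)=\ell(R/\m^2)\ge4$.
\end{proof}

\section{Ideals of Minors over Golod Quotients of Complete Intersections}\label{sec:golod}

We compare resolutions over $Q$ and $R$ by a construction that goes back to Wall \cite{Wa61}. For the quotient by a regular element, it is the converse Eisenbud--Shamash construction of \cite{BJM}.

\begin{construction}\label{con:wall}
Let $Q\to R$ be a surjection of local rings, let $A$ be the minimal $Q$-free resolution of $R$, and put $a_p=\rank A_p$. Lift $(F,\del)$ to a sequence $(\widetilde F,\widetilde\del)$ of maps of free $Q$-modules. Then $G=A\otimes_Q\widetilde F$ has a differential $\sum_{i\ge0}d_i$, where
\[d_i\colon A_p\otimes\widetilde F_n\to A_{p+i-1}\otimes\widetilde F_{n-i},\qquad d_0=\del^A\otimes1,\qquad d_1=(-1)^p\otimes\widetilde\del.\]
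Indeed, for $m\ge2$ the sum $\sum_{0<i<m}d_id_{m-i}$ is inductively a chain map between the resolutions $A\otimes\widetilde F_n$ and $A\otimes\widetilde F_{n-m}$. It lifts $\del^2=0$ if $m=2$ and raises degree if $m>2$. So it is null-homotopic, and we take $-d_m$ to be a homotopy. Filtering by $n$ shows that the projection $G\to F$ is a quasi-isomorphism. Thus $G$ resolves $M$ over $Q$.

Since $R\otimes\del^A_1=0$, the module $Y=A_{\ge1}\otimes_QF$ is a subcomplex of $R\otimes_QG$ with quotient $F$. The remaining block of the differential of $R\otimes_QG$ consists of maps
\[s_n\colon F_n\to Y_{n-1}\qquad\text{with}\qquad\del^Ys=-s\del.\]
We write $\kappa_n=\dim_\sk\Tor^Q_{n-1}(M,\sk)$.
\end{construction}

Recall that $Q\to R$ is \emph{Golod} if
\begin{equation}\label{eq:golod}
P^R_\sk=P^Q_\sk+t\,(P^Q_R-1)P^R_\sk.
\end{equation}
The next lemma is a variant of results of Levin \cite{Le85}; compare also \cite{Bu15}.

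\begin{lemma}\label{lem:minimal}
If $Q\to R$ is Golod, then $Y$ is minimal and $\mu(\coker s_n)\le\kappa_n$.
\end{lemma}

\begin{proof}
Let $K$ be the minimal $Q$-free resolution of $\sk$, and let $X=\ker(K\otimes_QR\to\sk)$. Then $H_p(X)\cong\sk^{a_p}$ for $p\ge1$, and $X$ has no other homology. For each $p$, long exact sequences give coefficientwise inequalities
\[P^R_\sk\preccurlyeq P^Q_\sk+tP^R_X,\qquad P^R_X\preccurlyeq P^R_{\tau_{\ge p}X}+P^R_{\tau_{<p}X}\preccurlyeq(P^Q_R-1)P^R_\sk,\]
where $\tau$ denotes soft truncation. By \eqref{eq:golod} they are all equalities. Hence the map
\[\Ext^p_R(X,\sk)\to\Ext^p_R(\tau_{\ge p}X,\sk)=\Hom_R(H_p(X),\sk)\]
is surjective. So in the derived category there are morphisms $X\to\Sigma^pH_p(X)$ inducing the identity on $H_p$. Together they give $X\simeq\bigoplus_{p\ge1}\Sigma^p\sk^{a_p}$.

The quasi-isomorphisms $\sk\otimes_QG\leftarrow K\otimes_QG\to K\otimes_QF$ commute with the surjections onto $\sk\otimes_RF$. Taking kernels gives $\sk\otimes_RY\simeq X\otimes_RF$. Therefore
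\[\dim_\sk H_n(\sk\otimes_RY)=\sum_{p\ge1}a_p\beta_{n-p}=\rank Y_n,\]
so $Y$ is minimal. The bound follows from the exact sequence $\sk\otimes F_n\to\sk\otimes Y_{n-1}\to\Tor^Q_{n-1}(M,\sk)$, whose first map is $\sk\otimes s_n$.
\end{proof}

From now until the end of the proof of Theorem~\ref{thm:B}, we assume its hypotheses. In particular, $R$ is not regular.

\begin{lemma}\label{lem:growth}
There are positive integers $C$ and $n_1$ with the following property. Let $L\ge1$, and let $(h_n)_{n\ge0}$ be non-negative integers such that
\begin{equation}\label{eq:recursion}
h_n\ge\sum_{p=1}^{n-1}a_ph_{n-1-p}-L\kappa_n\qquad\text{for all }n\ge1.
\end{equation}
If $\sum_{m=n_1}^Nh_m\ge CL$, then $h_n\ge2^{\lfloor(n-2N-4)/3\rfloor}$ for all $n\ge2N+4$.
\end{lemma}

\begin{proof}
It suffices to show that $h_n\ge\max\{1,\,h_{n-2}+h_{n-3}\}$ for $n\ge2N+4$. Let $c$ be the codimension of $Q$, so that $P^Q_\sk=(1+t)^{\embdim Q}/(1-t^2)^c$.

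Suppose that $c=0$. Then $a_1,a_2\ge1$, since otherwise $R$ is a singular hypersurface and $P^R_\sk$ has a pole at $1$. Take $C=1$ and $n_1=\dim Q+2$. For $n\ge n_1$ we have $\kappa_n=0$, and so $h_n\ge h_{n-2}+h_{n-3}$. Since $h_m\ge1$ for some $m\in[n_1,N]$, we get $h_n\ge1$ for all $n\ge N+2$.

Suppose that $c>0$. By \cite[Theorem 9.2.1]{Av98}, the $n$th Betti number of a $Q$-module of infinite projective dimension is asymptotic to a positive multiple of $n^{d-1}$, where $d\le c$ is the order of the pole of its Poincar\'e series at $1$. The function $1+t-tP^Q_R=P^Q_\sk/P^R_\sk$ has a pole of order at least $c$ at $1$, so $d=c$ for the $Q$-module $R$. Hence all $a_p$ are positive, and there is an integer $C$ with $Ca_p>\kappa_n$ whenever $p\ge n/2>0$. Take $n_1=1$. If $n\ge2N+4$ and $m\le N$, then $p=n-1-m$ is at least $\max\{3,n/2\}$. These terms contribute more than $L\kappa_n$ to the sum in \eqref{eq:recursion}. Keeping also the terms $p=1,2$ gives $h_n>h_{n-2}+h_{n-3}$.
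\end{proof}

Put $\fc=\sum_{p\ge2}I_1(\del^A_p)R$.

\begin{proposition}\label{prop:growth}
\leavevmode
\begin{enumerate}[\rm(1)]
\item We have $\beta_n\ge2^{n/4}$ for $n\gg0$.
\item Given positive integers $L$ and $N$, there is $n_2$ with the following property. If $Z$ is a module of length at most $L$ such that
\[\fc Z\ne0\qquad\text{or}\qquad\sum_{m=n_1}^N\ell(\del_m;Z)\ge CL,\]
then $\ell(\del_n;Z)\ge2^{n/5}$ for all $n\ge n_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{lem:minimal}, $\beta_n\ge\rank Y_{n-1}-\kappa_n$. This is \eqref{eq:recursion} with $L=1$. All $\beta_n$ are positive, so Lemma~\ref{lem:growth} applies.

(2) Put $h_n=\ell(\del_n;Z)$, with $h_0=0$. From $s\del=-\del^Ys$ and Lemmas~\ref{lem:length} and~\ref{lem:minimal}, we get
\[h_n\ge\ell(\del^Y_{n-1}s_n;Z)\ge\ell(\del^Y_{n-1};Z)-L\kappa_n.\]
Fix $p_0$ such that $\fc$ is generated by the entries of $\del^A_2,\dots,\del^A_{p_0}$. If $\fc Z\ne0$, then $\del^A_p\otimes Z\ne0$ for some $2\le p\le p_0$. Since $\del^A_p\otimes F_{n-1-p}$ is a block of $\del^Y_{n-1}$, we get $h_n\ge\beta_{n-1-p}-L\kappa_n$. As $\kappa_n$ is bounded by a polynomial, the assertion follows from (1).

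If $\fc Z=0$, work modulo $\fc$. Then $\del^Y_{n-1}$ is block triangular with diagonal blocks $\pm A_p\otimes\del_{n-1-p}$ for $p\ge1$. So \eqref{eq:recursion} holds by Lemma~\ref{lem:length}(3), and Lemma~\ref{lem:growth} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume that $Q$ and $R$ are complete. Put $J_m=\sum_{n\ge m}I_1(\del_n)$ and $J=\bigcap_mJ_m$; this is the stable ideal of \cite{BDS}. By Chevalley's lemma \cite[Lemma 7]{Ch43}, for each $i$ we have $J_m\subseteq J+\m^i$ for $m\gg0$. So if $Z\ne0$ is an $R/J$-module of finite length, then $\ell(\del_n;Z)=0$ for $n\gg0$. Proposition~\ref{prop:growth}(2) then forces
\begin{equation}\label{eq:total}
\fc Z=0\qquad\text{and}\qquad\sum_{n\ge n_1}\ell(\del_n;Z)<C\,\ell(Z).
\end{equation}
Taking $Z=R/(J+\m^i)$ for all $i$ gives $\fc\subseteq J$.

We claim that $J_m=J$ for $m\gg0$. It suffices to show that each primary component $J'$ of $J$ contains $I_1(\del_n)$ for all but finitely many $n$. Let $S=R/J'$, with multiplicity $e(S)$, and let $Z_i=S/\m^iS$. Suppose that an entry $f$ of $\del_n$ is nonzero in $S$. Then $\dim fS=\dim S$, as $J'$ is primary. By the Artin--Rees lemma,
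\[\liminf_{i\to\infty}\frac{\ell(\del_n;Z_i)}{\ell(Z_i)}\ge\lim_{i\to\infty}\frac{\ell(fZ_i)}{\ell(Z_i)}=\frac{e(fS)}{e(S)}\ge\frac1{e(S)}.\]
By \eqref{eq:total}, there are at most $Ce(S)$ such indices $n\ge n_1$. This proves the claim. Fix $m_0\ge n_1$ with $J_{m_0}=J$.

Choose $i$ with $J\cap\m^i\subseteq\m J$, and put $L=\ell(R/\m^i)$. Since $J$ is finitely generated and $J_m=J$ for all $m\ge m_0$, some interval $[m_0,N]$ contains $CL$ disjoint subintervals on each of which the ideals $I_1(\del_n)$ sum to $J$.

For $0\ne\lambda\in\Hom_R(J,\sk)$, let $Z_\lambda=R/(\ker\lambda+\m^i)$. Then $\ell(Z_\lambda)\le L$ and $JZ_\lambda\cong J/\ker\lambda\cong\sk$. Consequently
\[\ell(\del_n;Z_\lambda)=\rank\lambda(\del_n)\qquad\text{for }n\ge m_0.\]
By the choice of $N$, the sum of these numbers over $[m_0,N]$ is at least $CL$. Since $L$ and $N$ do not depend on $\lambda$, Proposition~\ref{prop:growth}(2) gives $\rho(\del_n,J)\ge2^{n/5}$ for $n\gg0$. Lemma~\ref{lem:rank} completes the proof.
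\end{proof}

A standard graded artinian Gorenstein algebra is \emph{compressed} if it has the largest possible length for its embedding dimension and socle degree. This is the generic case.

\begin{corollary}\label{cor:compressed}
Let $R$ be a compressed standard graded artinian Gorenstein algebra of even socle degree, with $e=\embdim R\ge3$. Then every non-free $R$-module has extremal behavior.
\end{corollary}

\begin{proof}
We may assume that $\sk$ is infinite. Write $R=P/I$, where $(P,\n)$ is a power series ring in $e$ variables. By \cite[Theorem 5.1]{RS14}, there is a minimal generator $h$ of $I$ such that $Q=P/(h)\to R$ is Golod, and
\[P^R_\sk=\frac{(1+t)^e}{1-t(P^P_R-1)+t^{e+1}(1+t)}.\]
At $t=1$ the denominator is $4-P^P_R(1)<0$, so Theorem~\ref{thm:B} applies.

The ideal $I$ is generated by forms $f_1,\dots,f_m$ of one degree and has a linear presentation matrix \cite{Bo99}. We may assume that $h\equiv f_1$ modulo $\n I$. By the Koszul relations, the linear forms in rows $2,\dots,m$ of this matrix generate an ideal containing $I$, so they generate $\n$. Using $h=0$ to eliminate $f_1$ turns each column into a syzygy of $f_2,\dots,f_m$ over $Q$, without changing these entries modulo $\n^2$. Hence $I^Q_{2,1}(R)R=\m$, and so $J=\m$.
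\end{proof}

\section{Deformations and Rings of Codepth Three}\label{sec:deform}

We first lift extremal behavior along regular elements outside $\m^2$.

\begin{proposition}\label{prop:deform}
Let $x_1,\dots,x_d\in\m$ be an $R$-regular sequence that is linearly independent modulo $\m^2$. Suppose that $R'=R/(x_1,\dots,x_d)$ is a ring as in Theorem~\ref{thm:A}(1) or (2). If $M$ is an $R'$-module with $\projdim_{R'}M=\infty$, then $M$ has extremal behavior over $R$.
\end{proposition}

\begin{proof}
Write $\rho^R_n=\rho(\del_n,\m)$, and define $\rho^{R'}_n$ likewise. Section~\ref{sec:sums} shows that $\rho^{R'}_n\to\infty$. By Lemma~\ref{lem:rank} and induction on $d$, it suffices to show that $\rho^R_n\ge\rho^{R'}_n$ whenever $R'=R/(x)$ is not a field and $x\notin\m^2$ is regular.

Apply Construction~\ref{con:wall} to $R\to R'$ and the minimal $R'$-resolution $F'$ of $M$. The resulting resolution is minimal by \cite[Theorem 2.2.3]{Av98}; see \cite[Lemma 5.2]{CDDJK}. Its $n$th differential has as submatrices a lift of $\del'_n$ and $x$ times the identity of size $\rank F'_{n-1}$. Let $0\ne\lambda\in\Hom_R(\m,\sk)$. If $\lambda(x)=0$, the first submatrix gives rank at least $\rho^{R'}_n$. Otherwise the second gives rank at least $\rank F'_{n-1}\ge\rho^{R'}_n$.
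\end{proof}

For quotients by a regular element in the square of the maximal ideal, we obtain periodicity.

\begin{theorem}\label{thm:section}
Let $(P,\n)$ be a regular local ring, $R'=P/I$ a Golod ring with $I\subseteq\n^2$, and $f\in\n^2$ an $R'$-regular element. Put $R=R'/(f)$. Then for every $R$-module $M$ and every $r$, we have $I^R_{n,r}(M)=I^R_{n+2,r}(M)$ for $n\gg0$.
\end{theorem}

\begin{proof}
If $\projdim_PR'\le1$, then $R$ is a complete intersection and \cite[Theorem 1.2]{BDS} applies. So assume that $\projdim_PR'\ge2$. Then $P^P_{R'}(1)>2$, so by \eqref{eq:golod} the series $P^{R'}_\sk$ has no pole at $1$.

Construction~\ref{con:wall} for $R'\to R$ gives a chain map $\theta\colon F\to F$ of degree $-2$, the Eisenbud operator. Its cone is a shift of $R\Lotimes_{R'}M$. If the $\beta_n$ are bounded, then so are the Betti numbers of $M$ over $R'$. In that case $\projdim_{R'}M<\infty$ by Proposition~\ref{prop:growth}(1), so $\theta$ is bijective in high degrees and we are done. Assume from now on that the $\beta_n$ are unbounded.

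Let $Q=P/(f)$. Then $R\simeq Q\Lotimes_PR'$, so $P^Q_R=P^P_{R'}$. Also $P^Q_\sk=P^P_\sk/(1-t^2)$ and $P^R_\sk=P^{R'}_\sk/(1-t^2)$. Hence $Q\to R$ is Golod. We use the notation of Construction~\ref{con:wall} for this map. Since $Q$ is a hypersurface, the $\kappa_n$ are bounded by some $\kappa$.

Fix bases of $A_1$ and $A_2$. Let $\tau\colon F_{n+2}\to F_n$ be the first coordinate of the $A_1$-component of $s$. Let $\sigma_j\colon F_{n+2}\to F_{n-1}$ be the coordinates of its $A_2$-component, and let $(c_j)$ be the first row of $\del^A_2$. The identity $\del^Ys=-s\del$ gives
\begin{equation}\label{eq:commutator}
\tau\del=\del\tau-\sum_jc_j\sigma_j.
\end{equation}
Write $(-)^*=\Hom(-,\sk)$.

\emph{Step 1: $\tau^*$ and $\theta^*$ commute, and $\theta^*$ is injective on $\ker\tau^*$ in high degrees.}
The induction used in Construction~\ref{con:wall} lifts $\theta$ to a chain map $\Theta=\sum_{i\ge0}\theta_i$ on $G$, where $\theta_0=1\otimes\widetilde\theta$ and $\theta_i$ maps $A_p\otimes\widetilde F_n$ to $A_{p+i}\otimes\widetilde F_{n-2-i}$. Over $Q$, the cone of $\Theta$ is a shift of $R\Lotimes_{R'}M\simeq Q\Lotimes_PM$, which is perfect. So $\Theta^*$ is bijective on $\Ext_Q(M,\sk)$ in high degrees.

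Since $Y$ is minimal and is preserved by $\Theta$, we have an exact sequence
\[\Ext_Q(M,\sk)\longrightarrow Y^*\xrightarrow{\ s^*\ }F^*\]
compatible with $\Theta^*$ and $\theta^*$. Thus $\Theta^*$ is surjective on $\ker s^*$ in high degrees. The graded pieces are finite-dimensional, so it is bijective there in high degrees. The subspace $A_1^*\otimes F^*$ of $Y^*$ is stable under $\Theta^*$, which acts on it as $1\otimes\theta^*$. On its first summand, $s^*$ is $\tau^*$. Both assertions follow.

\emph{Step 2: for an indeterminate $z$, the map $\tau^*+z\theta^*$ is injective on $F_n^*\otimes_\sk\sk(z)$ for $n\gg0$.}
Otherwise it kills some $\sum_{i=0}^mz^iv_i$ with $v_i\in F_n^*$ and $v_0\ne0$. Then $\tau^*v_0=0$, $\tau^*v_{i+1}=-\theta^*v_i$ for $i<m$, and $\theta^*v_m=0$. Hence $(\theta^*)^{m+1}v_0=\pm(\tau^*)^m\theta^*v_m=0$, contradicting Step 1.

\emph{Step 3: comparison of minors.}
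Extend scalars to $R[z]_{\m R[z]}$, and let $n\gg0$. By Step 2, the map $\eta=\tau+z\theta\colon F_{n+2}\to F_n$ is surjective. By \eqref{eq:commutator},
\[\Phi:=\eta\del_{n+2}=\del_n\eta-\sum_jc_j\sigma_j.\]
So on the free summand $\ker\eta$, the entries of $\Phi$ lie in the ideal $\fa$ generated by the $c_j$.

Over the residue field, the map $(\eta,(\sigma_j))\colon F_{n+2}\to F_n\oplus F_{n-1}^{a_2}$ has cokernel of dimension at most $\kappa$. Indeed, this holds at $z=0$ by Lemma~\ref{lem:minimal}, and specialization cannot increase rank. The map $(\sigma_j)\colon\ker\eta\to F_{n-1}^{a_2}$ has the same cokernel. It follows that
\[\rho(\Phi|_{\ker\eta},\fa)\ge\beta_{n-1}-\kappa\qquad\text{and}\qquad\beta_{n+2}\ge\max\{\beta_n,\ \beta_{n-1}-\kappa\}.\]
As the $\beta_n$ are unbounded, the second inequality gives $\beta_n\to\infty$. So Lemma~\ref{lem:rank} applies for $n\gg0$, and
\[I_r(\del_n)=I_r(\del_n\eta)\subseteq\sum_{i=0}^r\fa^iI_{r-i}(\Phi)=I_r(\Phi)\subseteq I_r(\del_{n+2}).\]
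The ascending chain condition finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We may assume that $R$ is complete and that $\projdim_RM=\infty$. By \cite[Corollary 1.4 and Theorem 1.2]{BDS}, we may also assume that $R$ has codepth $3$ and is not a complete intersection. Avramov, Kustin, and Miller \cite[6.1]{AKM} show that $R$ is then the image of a complete intersection under a Golod homomorphism. By Theorem~\ref{thm:B}, it remains to treat the case where $P^R_\sk$ has a pole at $1$.

Let $l+1$ and $\nu$ be the ranks of the first and third Koszul homology of $R$, so that $l\ge2$ and $\nu\ge1$. By \cite[1.3 and Theorem 2.1]{Av12}, the ring $R$ belongs to one of the classes below, and $P^R_\sk=(1+t)^{\embdim R-1}/g(t)$ for a polynomial $g$ with the indicated value at $1$:
\[\begin{array}{c|cccc}
\text{class}&\mathbf T&\mathbf B&\mathbf G&\mathbf H(p,q)\\\hline
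g(1)&2-l-\nu&2-l-\nu&1-l-\nu&(p-l)+(q-\nu)
\end{array}\]
In the last class $p\le l$ and $q\le\nu$, by \cite[Theorem 3.1]{Av12}. So a pole occurs only in class $\mathbf H(l,\nu)$. By \cite[Corollary 3.3]{Av12}, we then have $R\cong P/(I+(f))$ with $(P,\n)$ regular, $I\subseteq\n^2$, and $f\in\n^2$ regular on $P/I$. The ring $P/I$ has codepth $2$ and is not a complete intersection, so it is Golod \cite[Proposition 5.3.4]{Av98}. Now apply Theorem~\ref{thm:section}.
\end{proof}

\section{Failure of Stabilization in Codepth Four}\label{sec:counter}

We first show how to record the Hilbert function of certain modules over an Ext algebra in a sequence of ideals of minors. We then construct such a module whose nonzero degrees have unbounded gaps.

\begin{proposition}\label{prop:realize}
Let $(S,\n,\sk)\to(R,\m)$ be a flat local homomorphism, let $z\in\m$, and put $U=\Ext_S(\sk,\sk)$. Let $W$ and $W'$ be finitely presented graded left $U$-modules, with elements $w\in W$ and $w'\in W'$ of degree $0$. Put $V=\ann_U(w')\,w$. Then there are an $R$-module $M$ and an integer $m$ such that, for all $n\ge1$, the matrix $\del_n$ is congruent modulo $\n R$ to $z$ times a matrix over $\sk$ of rank $\dim_\sk V^{n+m}$.
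\end{proposition}

\begin{proof}
Consider the contravariant cohomological functor $\mathsf h=\Ext_S(-,\sk)$ on the bounded derived category of $S$. It restricts to an anti-equivalence between finite direct sums of shifts of $\sk$ and finitely generated graded free $U$-modules. Denote the inverse by $(-)^\flat$.

Choose finite free presentations $\pi\colon E_1\to E_0$ of $W$ and $\pi'\colon E'_1\to E'_0$ of $W'$. Lift $w,w'$ to $\widetilde w\in E_0$ and $\widetilde w'\in E'_0$. Put $E=U\oplus E'_1$, and define
\[\psi=(\widetilde w,0)\colon E\to E_0,\qquad\psi'=(\widetilde w',\pi')\colon E\to E'_0.\]
The image of $\psi(\ker\psi')$ in $W$ is $V$. Form exact triangles
\[X\xrightarrow{\ f\ }E_0^\flat\xrightarrow{\ \pi^\flat\ }E_1^\flat\to\Sigma X,\qquad(E'_0)^\flat\xrightarrow{\ (\psi')^\flat\ }E^\flat\xrightarrow{\ g\ }X'\to\Sigma(E'_0)^\flat.\]
Then $\ker\mathsf h(f)=\im\pi$ and $\im\mathsf h(g)=\ker\psi'$. So for $\phi=g\psi^\flat f\colon X\to X'$, the image of $\mathsf h(\phi)$ is isomorphic to $V$.

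Replace $X$ and $X'$ by their minimal free resolutions and $\phi$ by a chain map. Then $\phi_n\otimes\sk$ has rank $\dim_\sk V^n$. Let $D$ be the cone of $z\phi\colon R\otimes_SX\to R\otimes_SX'$, so that
\[\del^D_{n+1}=\begin{bmatrix}\del^{X'}_{n+1}&z\phi_n\\0&-\del^X_n\end{bmatrix}.\]
This is a minimal complex of finite free $R$-modules, and its homology is bounded by flatness. Choose $m$ with $H_n(D)=0$ for $n>m+1$, and put $M=\coker\del^D_{m+2}$. The minimal resolution of $M$ has $\del_n=\del^D_{n+m+1}$, and the diagonal blocks vanish modulo $\n R$.
\end{proof}

We apply this with $S=B\otimes_\sk B$, where $B$ is an artinian local $\sk$-algebra with residue field $\sk$. Put $H=\Ext_B(\sk,\sk)$. Then $U$ is the graded tensor product $H\otimes_\sk H$. The antipode of the Hopf algebra $H$ identifies $H$ with its graded opposite, so graded left $U$-modules are the same as graded $H$-bimodules. In these terms,
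\begin{equation}\label{eq:V}
V=\Big\{\sum h_iwh'_i\ \Big|\ h_i,h'_i\in H,\ \sum h_iw'h'_i=0\Big\}.
\end{equation}

Roos \cite{Ro05} used rings of this kind to produce modules with pathological Poincar\'e series. Encoding a machine by relations goes back to Post \cite{Po47}; for related constructions of graded algebras, see \cite{An85,Pi19}. The machine below is the standard one that recognizes powers of $2$ by repeated halving.

\begin{construction}\label{con:machine}
Let $T=\sk\langle a,b,u,v\rangle$ be the free algebra on four letters of degree $1$. Let $\Lambda$ be the quotient of $T$ by the relations $u=v$ and $\xi a=b\xi=0$ for all four letters $\xi$. It has as a basis the words $u^n$, $au^n$, $u^nb$, $au^nb$ with $n\ge0$. Being a finitely presented algebra, $\Lambda$ is a finitely presented $T$-bimodule.

Let $\Gamma$ be the $T$-bimodule with generators $q_0,\dots,q_6$ of degree $0$ and relations
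\[\begin{array}{lll}
q_0u=uq_0,&q_0b=q_1b,&\\
uq_1=q_1u,&aq_1=aq_2,&\\
q_2u=uq_3,&&\\
q_3v=vq_3,\qquad&q_3u=vq_4,\qquad&q_3b=0,\\
q_4v=vq_4,&q_4u=uq_5,&q_4b=q_6b,\\
q_5v=vq_5,&q_5u=vq_4,&\\
uq_6=q_6u,&vq_6=q_6v,&aq_6=aq_2.
\end{array}\]
Let $V_T\subseteq\Lambda$ be the set of all $\sum h_ih'_i$ with $h_i,h'_i\in T$ and $\sum h_iq_0h'_i=0$ in $\Gamma$.
\end{construction}

\begin{lemma}\label{lem:machine}
The space $V_T$ has basis $\{au^{2^j}b\mid j\ge0\}$.
\end{lemma}

\begin{proof}
The free bimodule on the $q_i$ has a basis of \emph{configurations} $\gamma=\omega q_i\omega'$, where $\omega,\omega'$ are words. Read each relation from left to right as a rewriting rule. At most one rule applies to a given configuration $\gamma$. If one does, call the result $\gamma^+$; it is a configuration or $0$. The relations of $\Gamma$ are spanned over $\sk$ by the elements $\gamma-\gamma^+$. Call $\gamma$ \emph{accepted} if repeated rewriting leads to $0$.

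Start from $\omega q_0\omega'$. By the first two rows, the state $q_2$ is reached exactly when $\omega$ ends with $au^i$ and $\omega'$ begins with $u^{i'}b$ for some $i,i'\ge0$. That block then becomes $aq_2u^nb$ with $n=i+i'$, and the state never leaves it.

From $q_2$, the rules make a pass to the right, replacing every second $u$ by $v$. The first letter of the block after $a$ is never changed. Suppose that the pass meets $d$ letters $u$. If $d=1$, it arrives at $q_3b$ and the result is $0$. If $d$ is even and positive, it arrives at $q_4b$, returns to $a$, and begins a new pass with $d/2$ letters $u$. In all other cases it stops at $q_2b$ or $q_5b$. So the configuration is accepted if and only if $n$ is a power of $2$.

Define linear maps $\Pi,\Pi'$ from the free bimodule to $\Lambda$ as follows. Let $\Pi(\omega q_i\omega')=\omega\omega'$. Let $\Pi'(\gamma)=0$ if $\gamma$ is accepted, and $\Pi'(\gamma)=\Pi(\gamma)$ otherwise. Since $u=v$ in $\Lambda$, we have $\Pi'(\gamma)=\Pi'(\gamma^+)$. Hence $\Pi'$ factors through $\Gamma$.

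Suppose that a linear combination $\zeta$ of configurations $\omega q_0\omega'$ vanishes in $\Gamma$. Then $\Pi(\zeta)=(\Pi-\Pi')(\zeta)$ is a combination of the images of the accepted ones. Conversely, every accepted configuration vanishes in $\Gamma$. Thus $V_T$ is spanned by the words having a subword $au^{2^j}b$. Such a word is zero in $\Lambda$ unless it equals that subword.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $S\subseteq R$ be the subalgebra generated by $x_1^2,x_2,y_1,y_2$. Then $R$ is free over $S$ with basis $1,x_1$, and $S\cong B\otimes_\sk B$ with $B=\sk[y_1,y_2]/(y_1,y_2)^2$. The maximal ideal of $S$ extends to $\fb=(x_1^2,x_2,y_1,y_2)$. The algebra $H=\Ext_B(\sk,\sk)$ is free on two generators $\alpha_1,\alpha_2$ of degree $1$.

Embed $T$ in $H$, doubling degrees, by sending its four letters to the four words of length $2$. Then $H$ is free with basis $1,\alpha_1,\alpha_2$ both as a left and as a right $T$-module. So the functor $H\otimes_T-\otimes_TH$ is exact, and it preserves finite presentation. Apply it to $(\Lambda,1)$ and $(\Gamma,q_0)$ to obtain $(W,w)$ and $(W',w')$. By exactness, the bimodule \eqref{eq:V} is $V=H\otimes_TV_T\otimes_TH$. By Lemma~\ref{lem:machine}, its Hilbert series is
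\[(1+t)^2\sum_{j\ge1}t^{2^j+4}.\]
Hence $V^{n+5}\ne0$ if and only if $|n-2^j|\le1$ for some $j\ge1$.

Proposition~\ref{prop:realize} with $z=x_1$ now gives a module $M_0$ and an integer $m$ such that $I^R_{n,1}(M_0)+\fb$ equals $\m$ if $|n+m-2^j|\le1$ for some $j\ge1$, and equals $\fb$ otherwise. The minimal resolution of $\sk$ over $S$ is the tensor square of the one over $B$, so the entries of each of its differentials generate the maximal ideal of $S$. Thus $I^R_{n,1}(R/\fb)=\fb$ for all $n\ge1$. The module $M=M_0\oplus R/\fb$ has the required ideals.
\end{proof}

\begin{corollary}\label{cor:more}
Question~\ref{q:DE} has a negative answer in each of the following settings:
\begin{enumerate}[\rm(1)]
\item for every $r\ge1$, over a fixed one-dimensional Cohen--Macaulay ring of codepth $4$;
\item for $r=1$, over an artinian Gorenstein ring.
\end{enumerate}
\end{corollary}

\begin{proof}
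(1) Keep $S$ and $V$ from the last proof, and apply Proposition~\ref{prop:realize} to $R=S[[z]]$. The image of $I^R_{n,r}(M^{\oplus r})$ in $\sk[[z]]$ is $(z^r)$ if $V^{n+m}\ne0$, and is $0$ otherwise. The first case occurs infinitely often, with unbounded gaps.

(2) Let $B_0=\sk[x_1,\dots,x_4]/(x_1,\dots,x_4)^2$ and $B=B_0\ltimes\Hom_\sk(B_0,\sk)$. The ring $B$ is Gorenstein of embedding dimension $8$ and socle degree $2$. Hence it is Koszul \cite{AIS}, and $H=\Ext_B(\sk,\sk)$ is finitely generated. Since $B_0$ is a retract of $B$, the algebra $T=\Ext_{B_0}(\sk,\sk)$ is a retract of $H$.

Take $W'=H\otimes_T\Gamma\otimes_TH$ and $w'=q_0$. Take $W=\Lambda$, viewed as a quotient of $H$, and $w=1$. This $H$-bimodule is finitely presented, since $H$ is a finitely generated algebra and $\Lambda$ is a finitely presented one. The retraction sends each relation $\sum h_iq_0h'_i=0$ in $W'$ to a relation in $\Gamma$, and every relation in $\Gamma$ arises in this way. So $V=V_T$. Proposition~\ref{prop:realize} and Lemma~\ref{lem:machine} now give a counterexample over the Gorenstein ring $R=(B\otimes_\sk B)[z]/(z^2)$.
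\end{proof}

\begin{thebibliography}{99}

\bibitem{ACLY} H.~Ananthnarayan, E.~Celikbas, J.~Laxmi, and Z.~Yang, \emph{Decomposing Gorenstein rings as connected sums}, J. Algebra \textbf{527} (2019), 241--263.

\bibitem{An85} D.~J. Anick, \emph{Diophantine equations, Hilbert series, and undecidable spaces}, Ann. of Math. (2) \textbf{122} (1985), 87--112.

\bibitem{Av98} L.~L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math., vol. 166, Birkh\"auser, 1998, pp.~1--118.

\bibitem{Av12} L.~L. Avramov, \emph{A cohomological study of local rings of embedding codepth 3}, J. Pure Appl. Algebra \textbf{216} (2012), 2489--2506.

\bibitem{AIS} L.~L. Avramov, S.~B. Iyengar, and L.~M. \c{S}ega, \emph{Free resolutions over short local rings}, J. Lond. Math. Soc. (2) \textbf{78} (2008), 459--476.

\bibitem{AKM} L.~L. Avramov, A.~R. Kustin, and M.~Miller, \emph{Poincar\'e series of modules over local rings of small embedding codepth or small linking number}, J. Algebra \textbf{118} (1988), 162--204.

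\bibitem{BJM} P.~A. Bergh, D.~A. Jorgensen, and W.~F. Moore, \emph{A converse to a construction of Eisenbud--Shamash}, J. Commut. Algebra \textbf{12} (2020), 467--477.

\bibitem{Bo99} M.~Boij, \emph{Betti numbers of compressed level algebras}, J. Pure Appl. Algebra \textbf{134} (1999), 111--131.

\bibitem{BDS} M.~K. Brown, H.~Dao, and P.~Sridhar, \emph{Periodicity of ideals of minors in free resolutions}, arXiv:2306.00903.

\bibitem{Bu15} J.~Burke, \emph{Higher homotopies and Golod rings}, arXiv:1508.03782.

\bibitem{CDDJK} T.~Chau, M.~DeBellevue, S.~Dey, O.~Javadekar, and G.~Krishnamoorthy, \emph{Extremal behavior of ideals of minors}, arXiv:2507.05225.

\bibitem{Ch43} C.~Chevalley, \emph{On the theory of local rings}, Ann. of Math. (2) \textbf{44} (1943), 690--708.

\bibitem{DK75} A.~Dress and H.~Kr\"amer, \emph{Bettireihen von Faserprodukten lokaler Ringe}, Math. Ann. \textbf{215} (1975), 79--82.

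\bibitem{Ei80} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{GP90} V.~N. Gasharov and I.~V. Peeva, \emph{Boundedness versus periodicity over commutative local rings}, Trans. Amer. Math. Soc. \textbf{320} (1990), 569--580.

\bibitem{Le85} G.~Levin, \emph{Modules and Golod homomorphisms}, J. Pure Appl. Algebra \textbf{38} (1985), 299--304.

\bibitem{Pi19} D.~Piontkovski, \emph{Algebras of linear growth and the dynamical Mordell--Lang conjecture}, Adv. Math. \textbf{343} (2019), 141--156.

\bibitem{Po47} E.~L. Post, \emph{Recursive unsolvability of a problem of Thue}, J. Symbolic Logic \textbf{12} (1947), 1--11.

\bibitem{Ro05} J.-E. Roos, \emph{Good and bad Koszul algebras and their Hochschild homology connection}, J. Pure Appl. Algebra \textbf{201} (2005), 295--327.

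\bibitem{RS14} M.~E. Rossi and L.~M. \c{S}ega, \emph{Poincar\'e series of modules over compressed Gorenstein local rings}, Adv. Math. \textbf{259} (2014), 421--447.

\bibitem{Wa61} C.~T.~C. Wall, \emph{Resolutions for extensions of groups}, Proc. Cambridge Philos. Soc. \textbf{57} (1961), 251--255.

\end{thebibliography}

\end{document}
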